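\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\ECK}{\widehat{ECK}}
\newcommand{\hC}{\widehat{C}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{The surgery formula for embedded contact knot homology\\ via an exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown's surgery formula computes the embedded contact knot homology of the core of $(-n)$-surgery on a fibred knot of genus $g$, for $n>2g$, from the bi-filtered complex of the knot. We give a short proof. The complex of $(-n)$-surgery is a quotient of the complex of $(-1)$-surgery, and an explicit quasi-isomorphism identifies the kernel with a truncated row of the bi-filtered complex. The resulting exact triangle replaces the nested spectral sequences and the induction of the original proof, and removes the need for bi-filtered invariance. We also give short proofs of the two supporting facts: that $\ECK$ is well defined for rational open books, and that for integral open books it vanishes in Alexander gradings above $2g$.
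\end{abstract}

\section*{Introduction}

\subsubsection*{Embedded contact knot homology}

Let $M$ be a closed oriented 3-manifold with an integral open book decomposition of genus $g$ and connected binding $K$, and let $N$ be the exterior of $K$. A contact form $\alpha$ on $N$ is \emph{adapted} if its Reeb vector field is positively transverse to the pages and non-degenerate in the interior, and $\del N$ is a negative Morse-Bott torus foliated by meridians (see Section~\ref{s:defs}).

Given $\alpha$ and a regular almost complex structure $J$, Colin, Ghiggini and Honda~\cite{CGH0} define a complex $C=C(K)$ over $\F=\mathbb{Z}/2$. It is generated by orbit sets built from the Reeb orbits in $\mathrm{int}(N)$ and two orbits $e,h\subset\del N$. Intersection with a page gives a splitting $C=\bigoplus_{j\ge0}C_j$ by \emph{Alexander grading}, or \emph{degree}. The differential preserves the degree and is linear over $\F[e,h]/(h^2)$. The hat version of embedded contact knot homology~\cite{CGHH,CGH0} is
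\[ \ECK(K;j):=H_*(\hC_j),\qquad \hC:=C/eC. \]
The same definition applies to the binding of a rational open book. (In~\cite{Brown} the orbits $e,h$ are called $e_-,h_-$, and $\hC$ is replaced by the quasi-isomorphic mapping cone of $e$.)

The \emph{full complex}~\cite{Spano,Brown} is $\F[e_+,h_+]/(h_+^2)\otimes C$, where $e_+$ and $h_+$ have degree 1. For a monomial $\gamma$ in $e_+,h_+$ and $x\in C$, its differential is
\[ d(\gamma x)=\gamma\,dx+(\gamma/e_+)\,hx+(\gamma/h_+)(1+e)x, \]
where terms with a negative exponent are zero. It is filtered both by the degree and by the power of $e_+$.

\subsubsection*{The large negative surgery formula}

\begin{notation}
Let $A_j$ be the subcomplex of the full complex spanned by the generators of degree at most $j$ which do not contain $e_+$. Let $B_i$ be the subquotient spanned by the generators of degree exactly $2g$ in which the power of $e_+$ is less than $i$. Thus $B_i=0$ for $i\le0$. Let $K(-n)$ be the core of $(-n)$-surgery on $K$. It is the binding of a rational open book with the same pages.
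\end{notation}

\begin{thm}[Brown~\cite{Brown}]\label{main}
Let $n>2g$ and $0\le j<n$, and define $A_j$ and $B_i$ using any adapted $\alpha$ and regular $J$. Consider the part of $\ECK(K(-n))$ in Alexander gradings congruent to $j$ modulo $n$.
\begin{itemize}
\item If $j\ge 2g$, it is supported in grading $j$, and
\[ \ECK(K(-n);j)\cong H_*(A_j)\cong\widehat{ECH}(M). \]
\item If $j<2g$, it is supported in gradings $j$ and $j+n$, and
\[ \ECK(K(-n);j)\cong H_*(A_j),\qquad \ECK(K(-n);j+n)\cong H_*(B_{2g-j}). \]
\end{itemize}
\end{thm}

This is the analogue of Hedden's formula in knot Floer homology~\cite[Theorem 4.1]{Hedden}. The hat versions of the two theories are now known to agree~\cite{CGHsut}. To transfer Hedden's formula one would also have to compare the full complexes, which as far as we know has not been done. We know of no earlier proof of Theorem~\ref{main} other than Brown's.

\subsubsection*{Structure of the proof}

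As in~\cite{Brown}, we realise surgery by attaching a twist region to $N$, filter by the winding of orbits in that region, and use the fact that $K(-1)$ is again the binding of an integral open book. Brown then passes to periodic Floer homology, uses four filtrations to isolate a differential which cannot be computed directly, and determines its mapping cone by induction on $n$. This is done for special contact forms. The general case rests on the invariance of the bi-filtered complex, which he proves using chain homotopies from Seiberg--Witten theory.

Our observation is that the complex of $K(-n)$ is a \emph{quotient} of the complex of $K(-m)$ for $m<n$, and that the unknown differential does not appear in the kernel. The twist region contains hyperbolic orbits $h_{1/k}$ of degree $k$, and the substitution
\[ h_{1/k}\longmapsto e_+^{k-m} \]
is a quasi-isomorphism from the kernel to a truncated row of the full complex. This gives an exact triangle (Theorem~\ref{triangle}). With $m=1$ it yields the surgery formula, and with $m$ large it shows that $H_*(B_i)$ is independent of $\alpha$ and $J$.

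\subsubsection*{Other results}

Both proofs need the invariance of $\ECK$ and its vanishing above degree $2g$. Neither is new: see \cite[\S\S14--15]{Brown}, and also \cite[\S10]{CGH0} for the first and \cite[\S1.3]{CGH1} for the second. We prove them in Proposition~\ref{invariance} and Theorem~\ref{vanishing} by counting dimensions. The use of connected sums for the second goes back to the stabilization argument of~\cite[\S5]{CGH2}. A tensor power trick lets us avoid the naturality statement used there and the further induction in~\cite{Brown}.

No result of~\cite{Brown} is used. The main external inputs are those of the original proof, except that the Dehn twist calculation of Hutchings and Sullivan~\cite{HS05} is replaced by its contact version, due to Choi~\cite{Choi}.

\section{Embedded contact homology}

We refer to~\cite{Hutchings} for the ECH complex and the ECH index $I$.

\subsection{Definitions}\label{s:defs}

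Throughout, $Y$ is a compact contact 3-manifold with a fibration $t:Y\to\R/\mathbb{Z}$ whose fibres are positively transverse to the Reeb vector field.

\begin{convention}
Each geometric argument involves only the degrees up to some bound $D$, which is fixed in advance. Orbits and orbit sets of higher degree are ignored.
\end{convention}

\begin{defn}
A \emph{toric region} is a thickened torus with coordinates $(t,\theta,y)$, where $y>0$ increases outwards, on which
\[ \alpha=f(y)\,dt+y\,d\theta,\qquad f-yf'>0. \]
The Reeb vector field is parallel to $\del_t-f'(y)\del_\theta$, and we call $f'(y)$ the \emph{rotation} of the torus at $y$.
\end{defn}

Write $\mu$ and $\lambda$ for the classes of the $t$- and $\theta$-circles. A torus of rotation $p/q$ is foliated by orbits of class $q\mu-p\lambda$, and it is \emph{negative Morse-Bott} if $f''>0$ there. A small perturbation replaces such a torus by an elliptic orbit $e_{p/q}$ and a hyperbolic orbit $h_{p/q}$. In the framing given by the torus, all covers of $e_{p/q}$ have Conley--Zehnder index $-1$, and $h_{p/q}$ has index $0$.

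If $Y$ is toric near $\del Y$, with irrational boundary rotation, then $C(Y)$ denotes the ECH complex defined by the curves in $\R\times\mathrm{int}(Y)$. If a component of $\del Y$ is a negative Morse-Bott torus, the form need only be toric to infinite order along it. In that case we add a thin toric collar, which contains no further orbits and ends with irrational rotation, and then perturb. For a sufficiently small perturbation this gives the Morse-Bott complex used in the introduction~\cite[\S\S4.4 and 7.1]{CGH0}.

\subsection{Results from the literature}

\begin{prop}[Positivity of intersection, {\cite[Lemma 5.2.2]{CGH0}}]\label{positivity}
Let $S$ be a torus of irrational rotation $r$ in a toric region, such that the part of $Y$ outside $S$ is a thickened torus. Give an orbit of class $q\mu-p\lambda$ outside $S$ the weight $p-rq$, and give the orbits inside $S$ weight $0$. Then the total weight of the negative ends of a holomorphic curve is at least that of its positive ends. Equality holds if and only if the curve misses $\R\times S$.
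\end{prop}

In particular, adding a toric collar without orbits does not change $C(Y)$.

\begin{thm}[Continuation maps, {\cite[\S7.2]{CGH0}}]\label{continuation}
Suppose that $\del Y$ is connected and that two contact forms as above are joined by a path $\alpha_s$ of contact forms, fixed near $\del Y$. Then the cobordism $([0,1]\times Y,\,d(\exp(\kappa s)\alpha_s))$, $\kappa\gg0$, induces an isomorphism between their homologies. Fix any cobordism-admissible almost complex structure which is a product near $\del Y$. In each degree, the isomorphism is induced by a chain map whose coefficient between two orbit sets is zero unless they are joined by a broken holomorphic curve.
\end{thm}

This map is the Hutchings--Taubes map~\cite[Theorem 1.9]{HT} of a Dehn filling of $Y$, chosen so that orbits and curves of bounded action stay in $Y$. The last assertion is their holomorphic curves axiom.

\begin{thm}[Colin--Ghiggini--Honda]\label{CGH}
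Let $K\subset M$ be the connected binding of an integral open book of genus $g$.
\begin{enumerate}
\item The direct limit of the groups $H_*(C_j)$ under multiplication by $e$ is $\widehat{ECH}(M)$ \textup{\cite[Theorem 1.1.1]{CGH0}}.
\item If $g\ge2$, then $H_*(C_{2g})\cong\widehat{HF}(-M)$ for a suitable adapted form \textup{\cite{CGH1,CGH2}}.
\end{enumerate}
\end{thm}

\subsection{Invariance}

\begin{prop}\label{invariance}~
\begin{enumerate}
\item Let $e$ be the elliptic orbit obtained by perturbing a negative Morse-Bott boundary component of $Y$. Then multiplication by $e$ is a chain map, so $\hC(Y):=C(Y)/eC(Y)$ is a complex.
\item If $\del Y$ is connected, then $H_*(C_j(Y))$ depends only on the fibration and on the position of the boundary rotation among the fractions with denominator at most $D$. For forms as in \textup{(a)}, the same holds for $H_*(\hC_j(Y))$.
\end{enumerate}
In particular, $H_*(C_j)$ and $\ECK$ are invariants of a rational open book.
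\end{prop}

\begin{proof}
(a) Let $Z=\R\times e$, and let $u$ be a connected holomorphic curve which does not cover $Z$. A push-off of $e$ in the torus framing can be moved to $\del Y$ without crossing an orbit, so the cylinder over it has intersection number zero with $u$. Hence $u\cdot Z$ is the sum of the winding numbers of the positive ends of $u$ at $e$, minus the corresponding sum for the negative ends. As the Conley--Zehnder indices are $-1$, these winding numbers are at most $-1$ at positive ends and at least $0$ at negative ends~\cite{HWZ}. But $u\cdot Z\ge0$, so $u$ has no positive end at $e$.

Thus the curves starting at $e\Gamma$ are the unions of $Z$ with the curves starting at $\Gamma$. Adding $Z$ does not change $I$, because the relative intersection number vanishes and all covers of $e$ have the same Conley--Zehnder index.

(b) Take two forms $\alpha_0,\alpha_1$. By adding collars without orbits, we may arrange that near $\del Y$ both functions $f$ are linear with the same derivative. After rescaling the forms and lengthening the collars, they agree near $\del Y$. Let $\chi$ equal $1$ away from the common collar and decrease to $0$ along it. For $c\gg0$, the usual interpolation between forms supported by an open book,
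\[ \alpha_s=(1-s)\alpha_0+s\alpha_1+c\,s(1-s)\chi\,dt, \]
consists of contact forms. Theorem~\ref{continuation} gives the first claim.

For the second, apply a fibre-preserving isotopy so that the two orbits $e$, and the collars outside them, coincide. Every $\alpha_s$ is positive along $e$. So the cylinder over $e$ in the cobordism is symplectic, and we may take it to be holomorphic. The argument in (a) then applies to each level of a broken curve, and shows that the continuation map takes multiples of $e$ to multiples of $e$. Since it is injective on homology, the rank of
\[ e:H_*(C_{j-\deg e})\to H_*(C_j) \]
for $\alpha_1$ is at most the rank for $\alpha_0$. By symmetry the ranks are equal. Finally,
\[ \dim H_*(\hC_j)=\dim H_*(C_{j-\deg e})+\dim H_*(C_j)-2\operatorname{rank}(e). \qedhere\]
\end{proof}

\section{Gluing along Morse-Bott tori}\label{s:gluing}

Twist regions and connected sums are both cases of the following construction. Let $P$ be a disc with holes and $W=S^1\times P$. Let $N=\bigsqcup N_i$ be a union of exteriors of bindings of integral open books, with adapted forms. Glue these into the holes, matching the meridians with $S^1$, to obtain
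\[ Y=N\cup_S W,\qquad S=\del N. \]
Suppose that the forms are extended over $W$ so that $S$ consists of negative Morse-Bott tori, the orbits in $\mathrm{int}(W)$ are non-degenerate, and $\del Y$ has irrational rotation.

Let $\mathcal{R}$ be the tensor product of the rings $\F[e,h]/(h^2)$ of the components of $S$. The Morse-Bott complexes $C(W)$ and $C(N)=\bigotimes C(N_i)$ are complexes of free $\mathcal{R}$-modules. After perturbing $S$ we have, as vector spaces,
\begin{equation}\label{tensor}
C(Y)=C(W)\otimes_{\mathcal{R}}C(N).
\end{equation}

\begin{defn}
An orbit in $W$ has class $q\mu-\sum p_i\lambda_i\in H_1(W)$, where $\lambda_i$ is the boundary of the page of $N_i$. Its \emph{twist} is $\sum p_i$. Orbits in $N$ have twist $0$, and the twist is extended additively to orbit sets.
\end{defn}

The next lemma is a variant of the arguments in \cite[\S9.5]{CGH0} and \cite[\S18]{Brown}. It uses the following facts from~\cite{CGH0}.
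\begin{itemize}
\item As the perturbation tends to zero, holomorphic curves converge to Morse-Bott buildings (Theorem 4.4.3 there).
\item Suppose that all Morse-Bott tori are negative and lie in the boundary. Then only covers of trivial cylinders have positive ends on them (Lemma 5.3.2). Every building has $I\ge0$, with equality only for covers of trivial cylinders, and every building with $I=1$ is \emph{nice}, meaning that it has at most one other holomorphic component (Lemma 7.1.2 and its proof).
\item If all buildings with $I=1$ between two orbit sets are nice, then the Morse-Bott count agrees with the count for a sufficiently small perturbation (Theorem 4.4.3 and Lemma 4.4.5).
\end{itemize}

\begin{lemma}\label{gluing}
If the perturbation of $S$ is small enough, then the differential of $C(Y)$ does not decrease the twist, and the part which preserves the twist is the tensor product differential on \eqref{tensor}.
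\end{lemma}

\begin{proof}
Let $u$ be a non-trivial component of a Morse-Bott building in $Y$. Choose orbits $\gamma_i\subset\del N_i$ at which $u$ has no ends. The part of $u$ lying over $W$ is a homology between its ends there and its slice along $S$. Therefore
\[ \text{(twist of the negative ends)}-\text{(twist of the positive ends)}=\sum_i u\cdot(\R\times\gamma_i)\ \ge\ 0 . \]
This proves the first claim. If $u$ met $\R\times S$, it would meet the cylinders over an open set of orbits in $S$, since intersections of holomorphic curves persist. So if equality holds, then $u$ misses $\R\times S$.

A building which preserves the twist is therefore a union of buildings in $W$ and in the $N_i$. Its ECH index is the sum of their indices, because the pieces have disjoint interiors and the Conley--Zehnder terms on $S$ are linear in the multiplicities. If the total index is 1, then one piece is a nice building of index 1 and the others are trivial. These are the buildings counted by the tensor product differential.
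\end{proof}

In both applications, the contact structure on $W$ has a trivialization in which every orbit is either hyperbolic with Conley--Zehnder index $0$, or elliptic with all covers of index $-1$. Consider the non-trivial component of a curve counted in $C(W)$. Its negative ends are simple, by the partition conditions~\cite[\S2.4]{CGH0}. Its Fredholm index is 1, which reads
\begin{equation}\label{index}
2\cdot\text{genus}+\#\{\text{hyperbolic ends}\}+2\cdot\#\{\text{negative elliptic ends}\}=3 .
\end{equation}

\section{Vanishing in high Alexander degrees}

In this section all open books are integral.

\begin{prop}\label{sum}
The complexes $C(K_0\#\cdots\#K_k)$ and $C(K_0)\otimes_{\F[e]}\cdots\otimes_{\F[e]}C(K_k)$ have isomorphic homology in each degree.
\end{prop}

\begin{proof}
Apply the construction of Section~\ref{s:gluing} to the exteriors of the $K_i$, rescaled so that the orbits in $S$ have action 1. Extend the forms over $W$ by $f\,dt+\beta$, toric near $\del W$, where $d\beta$ is an area form on $P$. Choose $f:P\to[1,\infty)$ to be minimal on the inner circles and maximal on the outer circle, with no interior critical points except $k$ saddles $x_1,\dots,x_k$ at a common level. For any metric, the descending gradient lines of the saddles join the inner circles in a tree.

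Compose $f$ with an increasing function to make it $C^1$-close to 1, without changing its germ along the inner circles. The form is then contact, and we may assume that the boundary rotation is an irrational number in $(0,1/D)$. The Reeb flow moves slowly along the level curves of $f$, so the only orbits in $\mathrm{int}(W)$ are the hyperbolic circles over the saddles, which we also call $x_i$. By Proposition~\ref{invariance}, $C(Y)$ has the homology of $C(K_0\#\cdots\#K_k)$.

We now compute $C(W)$. A non-trivial curve has its positive ends at distinct saddles, and has equally many negative ends. By \eqref{index}, it is a cylinder from some $x_i$ to an elliptic orbit. In Morse-Bott terms, its negative end is unconstrained on a component of $S$. Such cylinders have index 1 and normal Chern number 0, so they are immersed and regular for every $J$~\cite[Theorem 1]{Wendl}. They cannot break, as no orbit has intermediate action. Their number modulo translation is therefore finite and independent of $J$.

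To count them, take $J$ to be $S^1$-invariant. The circle acts trivially on a finite set, so each cylinder is invariant. The invariant cylinders are tangent to $\del_t$ and $J\del_t$, and $-J\del_t$ projects to a gradient of $f$. So they correspond to the descending gradient lines. Thus $dx_i=e'+e''$, where $e'$ and $e''$ are the elliptic orbits of the two circles joined by $x_i$.

All orbits have twist 0. By Lemma~\ref{gluing}, $C(Y)$ is the Koszul complex of the $k$ elements $e'+e''$ acting on $\bigotimes C(K_i)$. These come from the edges of a tree, so they form a regular sequence. Hence $C(Y)$ is quasi-isomorphic to the quotient of $\bigotimes C(K_i)$ in which all the elliptic orbits of $S$ are identified.
\end{proof}

\begin{thm}\label{vanishing}
If $K$ has genus $g$, then $\ECK(K;j)=0$ for $j>2g$.
\end{thm}

\begin{proof}
All tensor products in this proof are over $\F[e]$. This ring is a graded principal ideal domain, so each of our complexes is a direct sum of complexes of the forms $\F[e]v$ and $\F[e]\{v,w\}$ with $dw=e^\ell v$. We write $\ell=\infty$ for the first form.

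Let $E\subset S^3$ be the figure-eight knot. We claim that $C(E)$ has a summand $L$ with $\deg v=1$ and $\ell=1$. The Euler characteristic of $C_1(E)$ is the Lefschetz number of the monodromy, which is $1-3=-2$, and $C_0(E)$ is spanned by the even generator $\emptyset$. So there are at least two summands with $\deg v=1$ and $\ell\ge1$. If such a summand has $\ell\ge2$, its tensor square has non-zero homology in degree 4. A non-zero class is given by $v\otimes w+w\otimes v$ if $\ell=2$, and by $e^2v\otimes v$ if $\ell>2$. But $H_*(C_4(E\#E))\cong\widehat{HF}(S^3)$ is one-dimensional by Theorem~\ref{CGH}(b), so the claim follows from Proposition~\ref{sum}.

Let $Q(z)=\sum_j\dim\ECK(K;j)\,z^j$. Up to quasi-isomorphism, tensoring a free complex with $L$ sets $e=0$ and raises the degree by 1. Each further factor of $L$ multiplies the Poincar\'e series by $z+z^2$. Hence the homology of $C(K)^{\otimes2}\otimes L^{\otimes k}$ has Poincar\'e series
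\[ Q(z)^2\,z^k(1+z)^{k-1}. \]
The connected sum of two copies of $K$ and $k$ copies of $E$ is a knot of genus $2g+k$ in $M\#M$. By Proposition~\ref{sum} and Theorem~\ref{CGH}(b), the coefficient of $z^{4g+2k}$ in this series is at most $\dim\widehat{HF}(-(M\#M))$, for every $k\ge2$. If $\ECK(K;2g+i)\ne0$ for some $i\ge1$, that coefficient is at least $\binom{k-1}{2i-1}$, which is unbounded in $k$.
\end{proof}

\section{The surgery formula}

\subsection{The twist region}

Return to a single knot $K$ with a given adapted form $\alpha$ and regular $J$, and write
\[ \alpha=a\,dt+b\,d\theta\quad\text{along }\del N. \]
Let $m\ge1$ be an integer with $ma>b$. Attach a toric region $W=\{b\le y\le b'\}$ with $f''>0$, in which the rotation increases from $0$ to an irrational number just above $1/m$. If $b'$ is close to $b$, then $f-yf'\ge a-b'f'(b')>0$, so the form is contact. Perturb the Morse-Bott tori.

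For $n\ge m$, let $Y_n\subset N\cup W$ be the region bounded by a torus of irrational rotation just above $1/n$, taking $Y_m=N\cup W$. The orbits of rotation $1/n$ have class $n\mu-\lambda$, which is the meridian of $K(-n)$. So by Proposition~\ref{invariance}, the complex
\[ \hC(Y_n)=C(Y_n)/e_{1/n}C(Y_n) \]
computes $\ECK(K(-n))$. The orbits $e_{p/q}$ and $h_{p/q}$ have degree $q$ and twist $p$. We continue to write $e,h$ for the orbits of rotation 0.

We draw an orbit set in a toric region as a convex lattice path starting at the origin, with one edge $(q,p)$ for each orbit of class $q\mu-p\lambda$.

\begin{thm}[Choi; Hutchings--Sullivan]\label{toric}
Let $T$ be a toric region with $f''>0$ and irrational boundary rotations. For a suitable perturbation and a suitable regular almost complex structure, the following hold in $C(T)$, and likewise in each smaller region bounded by unperturbed irrational tori.
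\begin{enumerate}
\item The coefficient of $e_r$ in $dh_r$ is zero for each rotation $r$. If $T$ contains the rotations $0$ and $1/(k-1)$, then
\[ dh_{1/k}=h_{1/(k-1)}\,h,\qquad de_{1/k}=e_{1/(k-1)}\,h+h_{1/(k-1)}\,e. \]
\item In each non-zero homology class which contains an orbit set, the homology is two-dimensional. A basis is given by two orbit sets lying over the lowest path in that class: the one with no hyperbolic orbit, and any one with exactly one hyperbolic orbit.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.1 and the last remark of \S1]{Choi}, the differential is dual to rounding corners, and (a) is a special case of this rule. Part (b) is the dual of \cite[Proposition 5.6]{HS06}; compare \cite[Theorem 3.1]{HS05}.

Fix an irrational $\delta\in(0,1/D)$, and let $T_n\subset Y_n$ be the part of $W$ where the rotation is at least $\delta$. On $T_m$ we make the choices of Theorem~\ref{toric}. On $N$ we keep the given $J$, and in between we extend it generically. Last of all, we take the perturbation of $\del N$ small enough for Lemma~\ref{gluing}.

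\begin{lemma}\label{twisttwo}
For $n\ge m$, the subcomplex of $\hC(Y_n)$ spanned by the orbit sets of twist at least $2$ is acyclic.
\end{lemma}

\begin{proof}
Filter by the weight of Proposition~\ref{positivity}, with $r=\delta$. The associated graded complex is
\[ C\otimes\big(C(T_n)/e_{1/n}C(T_n)\big). \]
An orbit set in $T_n$ of class $q\mu-p\lambda$ has $q\ge np$. For $p\ge1$, the lowest path in this class consists of the edge $(k,1)$, where $k=q-n(p-1)$, followed by $p-1$ edges $(n,1)$. By Theorem~\ref{toric}(b), the homology of $C(T_n)$ in twist $p$ has basis
\[ e_{1/k}\,e_{1/n}^{p-1},\quad h_{1/k}\,e_{1/n}^{p-1}\qquad(k\ge n). \]
So for $p\ge2$, multiplication by $e_{1/n}$ is a quasi-isomorphism from twist $p-1$ to twist $p$. It is injective, so its cokernel is acyclic.
\end{proof}

\begin{lemma}\label{twistone}
Let $x\in C$. In $\hC(Y_m)$, modulo terms of twist at least $2$,
\begin{align*}
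d(h_{1/k}\,x)&=h_{1/k}\,dx+h_{1/(k-1)}\,hx &&(k\ge m),\\
d(e_{1/k}\,x)&=e_{1/k}\,dx+e_{1/(k-1)}\,hx+h_{1/(k-1)}\,ex &&(k>m).
\end{align*}
Here $e_{1/m}=0$, and the last term of the first line is omitted when $k=m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{gluing}, it suffices to compute $dh_{1/k}$ and $de_{1/k}$ in $C(W)$. We may do so after extending $W$ torically a little past $\del N$ and perturbing. The answer is Theorem~\ref{toric}(a), once we know that these coefficients do not depend on the perturbation or the almost complex structure. We check this by a deformation argument, as in~\cite[\S3]{HS05}.

A contributing curve has one negative end of rotation $1/k'$, and $k-k'$ simple negative ends of rotation $0$, at most one of which is hyperbolic. By \eqref{index}, either $k'=k-1$ and the curve is a pair of pants, or $k'=k$. In the second case $I=1$ forces it to run from $h_{1/k}$ to $e_{1/k}$, and it is a cylinder.

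Join our choices to those of Theorem~\ref{toric} by a generic path. No multiple covers occur, since all ends are simple and distinct. A cylinder from $h_r$ to $e_r$ cannot break, so the number of these cylinders stays even. By Proposition~\ref{positivity}, each level of a broken pair of pants is either a pair of pants or a union of cylinders with constant rotation. A non-trivial cylinder of this kind runs from $h_r$ to $e_r$ and has index 1. So the only possible breaking is into one such cylinder and a pair of pants of index 0. These breakings occur in pairs, so the counts modulo 2 are unchanged.
\end{proof}

\subsection{An exact triangle}

\begin{defn}
The \emph{truncated row} $R_{k,i}$ is the complex
\[ R_{k,i}=\bigoplus_{0\le s<i}e_+^s\,\hC_{k-s},\qquad d(e_+^sx)=e_+^s\,dx+e_+^{s-1}hx. \]
\end{defn}

The following triangle is reminiscent of a composition of bypass triangles in sutured Floer homology (see~\cite{EVZ}).

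\begin{thm}\label{triangle}
Suppose that $ma>b$ and $n>m$. For every $j$ there is an exact triangle
\[ H_*(R_{j-m,\,n-m})\longrightarrow\ECK(K(-m);j)\longrightarrow\ECK(K(-n);j)\longrightarrow H_*(R_{j-m,\,n-m}). \]
\end{thm}

\begin{proof}
Apply Proposition~\ref{positivity} to the torus $\del Y_n\subset Y_m$. Every orbit outside it has positive weight. Hence a curve with a positive end outside $Y_n$ also has a negative end there, and a curve with no ends outside $Y_n$ stays in $Y_n$. So setting $e_{1/n}$ and all orbits outside $Y_n$ equal to zero defines a chain map, and we obtain a short exact sequence
\[ 0\longrightarrow X\longrightarrow\hC_j(Y_m)\longrightarrow\hC_j(Y_n)\longrightarrow0. \]

It remains to compute $H_*(X)$. Let $X'\subset X$ be the part of twist at least 2. It is acyclic, by Lemma~\ref{twisttwo} for $Y_m$ and $Y_n$. No generator of $X$ has twist 0, so $X/X'$ is spanned by
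\[ h_{1/k}\,x\quad(m\le k<n)\qquad\text{and}\qquad e_{1/k}\,x\quad(m<k\le n), \]
with $x\in C_{j-k}$. Define $\pi:X/X'\to R_{j-m,\,n-m}$ by
\[ \pi(h_{1/k}\,x)=e_+^{k-m}\,(x\bmod e),\qquad \pi(e_{1/k}\,x)=0. \]
This is surjective, and it is a chain map by Lemma~\ref{twistone}. Its kernel is spanned by the elements $e_{1/k}\,x$ and $h_{1/(k-1)}\,ex$ with $m<k\le n$. By the same lemma, the kernel is the mapping cone of the isomorphism
\[ e_{1/k}\,x\longmapsto h_{1/(k-1)}\,ex, \]
and so it is acyclic. Thus $H_*(X)\cong H_*(R_{j-m,\,n-m})$.
\end{proof}

\subsection{Proof of the surgery formula}

\begin{lemma}\label{algebra}
We have $H_*(A_j)\cong H_*(C_j)$ for all $j$, and $H_*(R_{k,i})\cong H_*(B_{i+2g-k})$ for all $k\ge2g$.
\end{lemma}

\begin{proof}
The mapping cone of an injective chain map is quasi-isomorphic to its cokernel. The complex $A_j$ is the cone of $1+e:C_{\le j-1}\to C_{\le j}$, and $x\mapsto e^{j-\deg x}x$ identifies the cokernel with $C_j$. The complex $B_i$ is the cone of
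\[ e:\bigoplus_{0\le s<i}e_+^sC_{2g-1-s}\longrightarrow\bigoplus_{0\le s<i}e_+^sC_{2g-s}, \]
whose cokernel is $R_{2g,i}$. Finally, for $i\ge1$, division by $e_+$ is a surjective chain map $R_{k,i}\to R_{k-1,i-1}$ with kernel $\hC_k$. For $k>2g$ this kernel is acyclic by Theorem~\ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that, for every $n\ge1$,
\begin{align}
\ECK(K(-n);j)&\cong H_*(A_j)&&\text{if }j<n,\label{low}\\
\ECK(K(-n);j)&\cong H_*(B_{2g+n-j})&&\text{if }j>2g.\label{high}
\end{align}

\paragraph{1. (Forms with $a>b$)} Such forms exist, since adding a positive multiple of $dt$ to an adapted form gives another one. For these forms we may take $m=1$.

The orbits of positive rotation in $Y_n$ have degree at least $n$. So for $j<n$, Proposition~\ref{positivity} gives $\hC_j(Y_n)=C_j$, and \eqref{low} follows from Lemma~\ref{algebra}.

The meridian $\mu-\lambda$ of $K(-1)$ meets each page once, so $K(-1)$ is the binding of an integral open book of genus $g$. Hence $\ECK(K(-1);j)=0$ for $j>2g$, by Theorem~\ref{vanishing}. This is \eqref{high} for $n=1$. For $n>1$, Theorem~\ref{triangle} and Lemma~\ref{algebra} give
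\[ \ECK(K(-n);j)\cong H_*(R_{j-1,\,n-1})\cong H_*(B_{2g+n-j}). \]

\paragraph{2. (Arbitrary forms)} The groups $\ECK(K(-n);j)$ and $H_*(A_j)\cong H_*(C_j)$ are independent of all choices, by Proposition~\ref{invariance}. We need the same for $H_*(B_i)$ with $i\ge1$. Given $(\alpha,J)$, take any $m>b/a$. By step 1, $\ECK(K(-m);m+2g)=0$. Theorem~\ref{triangle}, with $n=m+i$ and $j=m+2g$, therefore gives
\[ H_*(B_i)\cong H_*(R_{2g,i})\cong\ECK(K(-m-i);m+2g). \]
One value of $m$ serves for any two choices of $(\alpha,J)$, and the right-hand side does not depend on the choice. So \eqref{low} and \eqref{high} hold in general.

\paragraph{3. (Conclusion)} Let $n>2g$ and $0\le j<n$. By \eqref{low}, the group in grading $j$ is $H_*(A_j)$. By \eqref{high}, the group in grading $j+n$ is $H_*(B_{2g-j})$, which vanishes if $j\ge2g$, and the groups in gradings $j+2n,j+3n,\dots$ all vanish. Finally, Theorem~\ref{vanishing} shows that $e:H_*(C_j)\to H_*(C_{j+1})$ is an isomorphism for $j\ge2g$. For such $j$, Theorem~\ref{CGH}(a) gives $H_*(A_j)\cong\widehat{ECH}(M)$.
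\end{proof}

\section{Further questions}

\paragraph{Avoiding Heegaard Floer homology.} The exact triangle does not use Theorem~\ref{CGH}(b). That result enters only through Theorem~\ref{vanishing}, as an upper bound for $\dim H_*(C_{2g})$. It would be interesting to prove this bound within embedded contact homology.

\paragraph{The surgered manifold.} Brown asks for a formula for $\widehat{ECH}$ of the surgered manifold itself~\cite[\S22]{Brown}. This involves the curves with negative ends at $e_{1/n}$, which our quotient discards, so the argument above does not answer his question.

\end{document}
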